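\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Dispersion Estimate]{A Short Proof of the Dispersion Estimate
for the One-Dimensional Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Egorova, Kopylova, Marchenko, and Teschl that the
Schr\"odinger evolution on the line decays like $t^{-1/2}$ from $L^1$ to $L^\infty$ for every real
potential with integrable first moment. As in their work, the main point is that the scattering
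matrix lies in the Wiener algebra. We derive this by integrating one elementary differential
identity. The Gelfand--Levitan--Marchenko equation is not needed, and a resonance at zero energy
requires no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Schr\"odinger equation on the line,
\begin{equation}\label{Schr}
\I\,\partial_t\psi=H\psi,\qquad H=-\frac{d^2}{dx^2}+V(x),
\end{equation}
where $V$ is real-valued. We write $L^p_\sigma$ for the space with norm
$\|(1+|x|)^\sigma\psi\|_{L^p(\R)}$ and assume throughout that $V\in L^1_1$. Then $H$ is
self-adjoint in $L^2(\R)$ with essential spectrum $[0,\infty)$, and we let $P_c$ be the projection
onto its continuous subspace. One speaks of the resonant case if $-u''+Vu=0$ has a nontrivial
bounded solution.

Our aim is a simple proof of the following result of Egorova, Kopylova, Marchenko, and Teschl
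\cite[Theorem~1.1]{EKMT}.

\begin{theorem}\label{Main}
Suppose $V\in L^1_1$. Then, whether or not there is a resonance,
\begin{equation}\label{full}
\|\E^{-\I tH}P_c\|_{L^1\to L^\infty}\le C|t|^{-1/2},\qquad t\in\R\setminus\{0\}.
\end{equation}
\end{theorem}

With a few more lines the method also gives their weighted estimate \cite[Theorem~1.2]{EKMT}.

\begin{theorem}\label{Main2}
Suppose $V\in L^1_2$ and there is no resonance. Then
\begin{equation}\label{weighted}
\|\E^{-\I tH}P_c\|_{L^1_1\to L^\infty_{-1}}\le C|t|^{-3/2},\qquad t\in\R\setminus\{0\}.
\end{equation}
\end{theorem}

Following work of Weder \cite{wed}, Goldberg and Schlag \cite{GS} proved \eqref{full} for
$V\in L^1_1$ without a resonance and for $V\in L^1_2$ with one. For the Dirichlet problem on the
half-line, Weder \cite{wed2} showed that the first moment suffices in both cases. On the line the
second moment was removed in \cite{EKMT}, by proving that the scattering matrix belongs to the
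Wiener algebra. The hard part of that proof is the resonant case. It extends an argument of Guseinov
\cite{Gus}: the Gelfand--Levitan--Marchenko equation is differentiated and integrated to produce a
new integral equation, which is solved by successive approximations, and two subcases are then
distinguished. The same route is taken in \cite{EHT}. Naumkin and Weder \cite{NW} treat matrix
potentials by means of matrix scattering theory on the half-line.

We keep the overall plan of \cite{EKMT} and replace its hard part. If $\E^{\I kx}h(x,k)$ is the
right Jost solution and $u=h(\cdot,0)$, then
\begin{equation}\label{key}
(uh'-u'h+2\I k\,uh)'=2\I k\,u'h .
\end{equation}
The right-hand side carries the factor $k$ that has to be divided out at a resonance, and $u'$ is
integrable on $(0,\infty)$ because $V$ has a first moment. Integrating \eqref{key} leads to one
formula for the transmission coefficient, valid with or without a resonance, to which Wiener's
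lemma applies directly. The reflection coefficients are then read off from the scattering
relations. We use no inverse scattering theory and no estimates for transformation operators.
Apart from Wiener's lemma we take for granted only the construction of the Jost solutions, the
formula for the Green function, and Stone's formula.

Comparing the Jost solution with the zero-energy solution is an established idea. Continuity of the
scattering matrix at $k=0$ is due to Guseinov \cite{Gus} and Klaus \cite{Kl}, with a refinement in
\cite{AK}. Aktosun, Klaus, and Weder \cite[Proposition~5.2]{AKW} show that the Wronskian of these
two solutions, taken at a point where the zero-energy solution does not vanish, is $\I k+o(k)$.
Lemma~\ref{lem:key} below is an exact version of this asymptotic formula, and it takes the place of
\cite[Lemma~2.2]{EKMT}. Closest in spirit are the papers of Frayer, Hryniv, Mykytyuk, and Perry
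\cite{FHMP,HMP}, which place the reflection coefficients in the Wiener algebra when $H\ge0$, even
for singular potentials. The integrability of $u'$ and the constant $\gamma$ in \eqref{W} appear in
\cite{HMP}. Those authors pass to ZS-AKNS systems by dividing by positive zero-energy solutions,
whereas \eqref{key} allows $u$ to have zeros, so that bound states cause no difficulty.

Estimate \eqref{weighted} goes back to Schlag \cite{schlag} and Goldberg \cite{gold} for
potentials with more decay, and to Mizutani \cite{Miz} for $V\in L^1_2$.
Sections~\ref{sec:scat} and~\ref{sec:decay} contain the whole proof of Theorem~\ref{Main}, and
Section~\ref{sec:nonres} is needed only for Theorem~\ref{Main2}. We do not revisit the
Klein--Gordon estimates of \cite{EKMT}.

\section{Wiener algebra properties of the scattering matrix}
\label{sec:scat}

Let $\cM$ be the Banach algebra of functions
\[
g(k)=\int_\R\E^{\I kp}\,d\mu(p),\qquad k\in\R,
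\]
where $\mu$ is a finite complex measure and $\|g\|$ is the total variation of $\mu$. We have
$\sup|g|\le\|g\|$ and $\|\E^{\I ks}\|=1$ for real $s$, and the substitution $k\mapsto-k$ preserves
the norm. The absolutely continuous measures give a closed ideal $\cA\subset\cM$, the Wiener
algebra. Wiener's lemma \cite{Wiener} states that if $g\in1+\cA$ has no real zeros, then
$1/g\in1+\cA$.

We need the following textbook facts (see \cite[\S2]{DT} or \cite[Sect.~9.7]{Te}). For $\im k\ge0$
the equation $-f''+Vf=k^2f$ has the Jost solutions
\[
f_\pm(x,k)=\E^{\pm\I kx}h_\pm(x,k),\qquad h_\pm\to1,\quad h_\pm'\to0\quad\text{as }x\to\pm\infty,
\]
where the prime denotes $\partial_x$. The functions $f_\pm$ and $f_\pm'$ are jointly continuous in
$(x,k)$, and $h_+$ is obtained by iterating the Volterra equation
\begin{equation}\label{Volt}
h_+(x,k)=1+\int_x^\infty D(y-x,k)V(y)h_+(y,k)\,dy,\qquad D(s,k)=\int_0^s\E^{2\I kr}dr .
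\end{equation}
The reflection $x\mapsto-x$, applied also to $V$, interchanges $f_+$ and $f_-$. We set
\[
u_\pm(x)=h_\pm(x,0),\qquad W(k)=W(f_-,f_+),\qquad\text{where } W(f,g)=fg'-f'g.
\]

For real $k\ne0$ we have $f_\pm(x,-k)=\overline{f_\pm(x,k)}$ and
\begin{equation}\label{Wff}
W(\overline{f_\pm},f_\pm)=\pm2\I k .
\end{equation}
Hence $f_\mp=\frac{W(k)}{2\I k}\overline{f_\pm}+b_\pm(k)f_\pm$ for some $b_\pm(k)$, and inserting
this into \eqref{Wff} gives $|W(k)/2k|^2=1+|b_\pm(k)|^2$. The transmission coefficient
$T=2\I k/W$ and the reflection coefficients $R_\pm=b_\pm T$ therefore satisfy the scattering
relations
\begin{equation}\label{scat}
T(k)f_\mp(x,k)=f_\pm(x,-k)+R_\pm(k)f_\pm(x,k),\qquad |T|^2+|R_\pm|^2=1 .
\end{equation}

\begin{theorem}[{\cite[Theorem~2.1]{EKMT}}]\label{MT}
For every $V\in L^1_1$ we have $T\in1+\cA$ and $R_\pm\in\cA$.
\end{theorem}

Replacing $V$ by $V(\cdot+s)$ leaves $T$ unchanged, multiplies $R_\pm$ by $\E^{\pm2\I ks}$, and
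conjugates $H$ by a translation. None of our three theorems is affected by this. Since $u_\pm$ are
nontrivial solutions of $u''=Vu$, their zeros are isolated. So we may assume from now on that
\begin{equation}\label{origin}
u_+(0)\,u_-(0)\ne0 .
\end{equation}
We also abbreviate $h_\pm(k)=h_\pm(0,k)$. The first lemma is classical.

\begin{lemma}\label{lem:h}
On the half-line $\pm x\ge0$ the map $x\mapsto h_\pm(x,\cdot)-1$ is bounded and continuous with
values in $\cA$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $h_+$. The map $s\mapsto D(s,\cdot)\in\cA$ is continuous and
$\|D(s,\cdot)\|=s$. Iteration of \eqref{Volt} gives $h_+=\sum_{n\ge0}g_n$, where $g_0=1$ and
\[
g_n(x,\cdot)=\int_x^\infty D(y-x,\cdot)V(y)g_{n-1}(y,\cdot)\,dy .
\]
Let $x\ge0$, so that $y-x\le y$. By induction, $g_n$ is a continuous $\cA$-valued function for
$n\ge1$, and
\[
\|g_n(x,\cdot)\|\le\frac1{n!}\Big(\int_x^\infty y|V(y)|\,dy\Big)^n .
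\]
Thus $\sum_{n\ge1}g_n$ converges in $\cA$, uniformly for $x\ge0$.
\end{proof}

The second lemma is the heart of the matter.

\begin{lemma}\label{lem:key}
There are functions $a_\pm\in1+\cA$ such that
\begin{equation}\label{fprime}
f_\pm'(0,k)=\frac{u_\pm'(0)}{u_\pm(0)}\,h_\pm(k)\pm\I k\,a_\pm(k),\qquad k\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Again it suffices to treat the upper sign. Write $h=h_+$ and $u=u_+$. Since $u$ is bounded on
$[0,\infty)$ and $u'(x)=-\int_x^\infty Vu\,dy$, we have
\[
\int_0^\infty|u'(x)|\,dx\le\int_0^\infty y|V(y)u(y)|\,dy<\infty .
\]
The equations $h''+2\I kh'=Vh$ and $u''=Vu$ give
\[
(uh'-u'h+2\I k\,uh)'=u(h''+2\I kh')-u''h+2\I k\,u'h=2\I k\,u'h,
\]
which is \eqref{key}. The bracket on the left tends to $2\I k$ as $x\to\infty$. Integrating over
$(0,\infty)$ and using $\int_0^\infty u'dx=1-u(0)$, we find
\[
(uh'-u'h+2\I k\,uh)\big|_{x=0}=2\I k\Big(u(0)-\int_0^\infty u'(x)\big(h(x,k)-1\big)dx\Big).
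\]
As $f_+'(0,k)=h'(0,k)+\I kh(0,k)$, this is \eqref{fprime} with
\begin{equation}\label{a}
a_+(k)=2-h_+(k)-\frac2{u(0)}\int_0^\infty u'(x)\big(h_+(x,k)-1\big)dx .
\end{equation}
By Lemma~\ref{lem:h} the integral converges in $\cA$, and so $a_+\in1+\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
{\it Step i)} Evaluating the Wronskian at $x=0$ by means of \eqref{fprime} gives
\begin{equation}\label{W}
W(k)=\gamma\,\alpha(k)+2\I k\,\beta(k),\qquad
\gamma=\frac{u_+'(0)}{u_+(0)}-\frac{u_-'(0)}{u_-(0)}\in\R,
\end{equation}
where $\alpha=h_+h_-$ and $\beta=\frac12(h_-a_++h_+a_-)$ both lie in $1+\cA$. Put
\[
\theta(k)=\frac{2\I k}{\gamma+2\I k},\qquad w=(1-\theta)\alpha+\theta\beta .
\]
Here $\theta\in1+\cA$, since $\theta\equiv1$ if $\gamma=0$ and
$\theta(k)=1-\int_0^\infty\E^{-s}\E^{-2\I ks/\gamma}ds$ otherwise. Hence $w\in1+\cA$.

For $k\ne0$ we have $w=W/(\gamma+2\I k)$, that is, $Tw=\theta$. Since $|T|\le1$, it follows that
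$|w|\ge|\theta|$ for $k\ne0$, and by continuity on all of $\R$. If $\theta(k)=0$, then $k=0$ and
$w(0)=\alpha(0)\ne0$ by \eqref{origin}. So $w$ has no real zeros, and Wiener's lemma yields
$T=\theta/w\in1+\cA$.

{\it Step ii)} The function $h_\pm(k)=f_\pm(0,k)$ is nonzero for real $k\ne0$ by \eqref{Wff}, and
for $k=0$ by \eqref{origin}. Thus \eqref{scat} at $x=0$ and Wiener's lemma give
\begin{equation}\label{R}
R_\pm(k)=\frac{T(k)h_\mp(k)-h_\pm(-k)}{h_\pm(k)}\in\cA .
\end{equation}
This completes the proof.
\end{proof}

In particular, $T$ and $R_\pm$ extend continuously to $k=0$, and \eqref{scat} persists there. It
remains to bound the function
\begin{equation}\label{G}
G(x,y,k)=G(y,x,k)=T(k)f_-(x,k)f_+(y,k),\qquad x\le y .
\end{equation}
This is done as in \cite[Lemma~2.3]{EKMT}.

\begin{lemma}\label{lem:G}
We have $\sup_{x,y\in\R}\|G(x,y,\cdot)\|<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:h}, $\|f_\pm(x,\cdot)\|\le C$ for $\pm x\ge0$. By Theorem~\ref{MT} the same
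holds for $Tf_\pm(x,\cdot)$, and \eqref{scat} extends the latter bound to all $x\in\R$. Now let
$x\le y$. If $y\ge0$, write $G$ as the product of $Tf_-(x,\cdot)$ and $f_+(y,\cdot)$. Otherwise
$x\le0$, and we write it as the product of $f_-(x,\cdot)$ and $Tf_+(y,\cdot)$.
\end{proof}

\section{Decay for the Schr\"odinger equation}
\label{sec:decay}

We work with complex times, for which all integrals converge absolutely. The free estimate enters
in the following form.

\begin{lemma}\label{lem:free}
For $g\in\cM$ and $\im t<0$,
\[
\Big|\frac1{2\pi}\int_\R\E^{-\I tk^2}g(k)\,dk\Big|\le\frac{\|g\|}{\sqrt{4\pi|t|}} .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the measure representing $g$. By Fubini's theorem the expression inside the modulus
equals $(4\pi\I t)^{-1/2}\int_\R\E^{\I p^2/(4t)}d\mu(p)$, and $|\E^{\I p^2/(4t)}|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
For $\im k>0$ and $k^2\notin\R$ the resolvent $(H-k^2)^{-1}$ has the symmetric kernel
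$-f_-(x,k)f_+(y,k)/W(k)$, $x\le y$ (see \cite[Lemma~9.7]{Te}). This kernel extends continuously to
real $k\ne0$, where it equals $\frac{\I}{2k}G(x,y,k)$. Let $\phi,\varphi$ be continuous with
compact support. By Stone's formula their spectral measure is absolutely continuous on $(0,\infty)$
and is given, in the variable $k>0$ corresponding to the energy $k^2$, by
\[
\frac1{2\pi}\Big(\iint\overline{\phi(x)}\,\big(G(x,y,k)+G(x,y,-k)\big)\,\varphi(y)\,dx\,dy\Big)dk .
\]
The spectrum in $(-\infty,0]$ is countable, so $P_c$ is the spectral projection for $(0,\infty)$.
Consequently, for $\im t<0$,
\begin{equation}\label{rep}
\begin{gathered}
\spr{\phi}{\E^{-\I tH}P_c\varphi}=\iint\overline{\phi(x)}\,K_t(x,y)\,\varphi(y)\,dx\,dy,\\
K_t(x,y)=\frac1{2\pi}\int_\R\E^{-\I tk^2}G(x,y,k)\,dk .
\end{gathered}
\end{equation}
Lemmas~\ref{lem:G} and~\ref{lem:free} give $|K_t(x,y)|\le C|t|^{-1/2}$, and hence
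\[
|\spr{\phi}{\E^{-\I tH}P_c\varphi}|\le C|t|^{-1/2}\|\phi\|_{L^1}\|\varphi\|_{L^1}.
\]
By the spectral theorem the left-hand side is continuous on $\im t\le0$, so the inequality also
holds for real $t\ne0$. It extends to all $\phi,\varphi\in L^1\cap L^2$ by density, which proves
\eqref{full}.
\end{proof}

\section{Decay for the Schr\"odinger equation (non-resonant case)}
\label{sec:nonres}

In this section $V\in L^1_2$ and there is no resonance. Then $W(0)\ne0$, since otherwise $u_+$
would be a multiple of $u_-$ and hence bounded. By \eqref{W} we have $\gamma\ne0$, and so $T(0)=0$.
A dot denotes $\partial_k$, and $\cM^1$ is the Banach algebra of $C^1$ functions $g$ with
$g,\dot g\in\cM$, normed by $\|g\|_1=\|g\|+\|\dot g\|$. Put
\[
\psi_\pm(x,k)=T(k)f_\pm(x,k).
\]

\begin{lemma}\label{lem:psi}
For all $x\in\R$,
\[
\|\dot\psi_\pm(x,\cdot)\|+\|k^{-1}\psi_\pm(x,k)\|\le C(1+|x|).
\]
\end{lemma}

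\begin{proof}
Since $\|D(s,\cdot)\|_1=s+s^2$, the proof of Lemma~\ref{lem:h}, with $y+y^2$ in place of $y$, shows
that $h_\pm(x,\cdot)$ is bounded and continuous in $\cM^1$ for $\pm x\ge0$. Hence $a_\pm\in\cM^1$
by \eqref{a}. Also $\dot\theta=\frac{2\I}{\gamma}(1-\theta)^2\in\cM$, so that $\theta,w\in\cM^1$.
If $g\in\cM^1$ and $1/g\in\cM$, then $\partial_k(1/g)=-\dot g/g^2\in\cM$. Thus $T=\theta/w$ and, by
\eqref{R}, $R_\pm$ lie in $\cM^1$. As $\|\E^{\I kx}\|_1=1+|x|$, we get
$\|\psi_\pm(x,\cdot)\|_1\le C(1+|x|)$, directly for $\pm x\ge0$ and from \eqref{scat} for
$\pm x<0$.

Finally, $\psi_\pm(x,0)=0$ gives $k^{-1}\psi_\pm(x,k)=\int_0^1\dot\psi_\pm(x,sk)\,ds$. If $\mu$
represents $\dot\psi_\pm(x,\cdot)$, this function is represented by the image of $ds\,d\mu(p)$
under $(s,p)\mapsto sp$. Its norm is therefore at most $\|\dot\psi_\pm(x,\cdot)\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
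As in \cite{schlag,EKMT} we symmetrize in $k$ and integrate by parts. Substituting
$\psi_-=\overline{f_+}+R_+f_+$ and using $|T|^2+|R_+|^2=1$, one finds
\[
\rho(x,y,k):=G(x,y,k)+G(x,y,-k)=\sum_\pm\psi_\pm(x,k)\,\psi_\pm(y,-k).
\]
For each summand $g_1g_2$ on the right we have
\[
\partial_k\Big(\frac{g_1g_2}{k}\Big)=\dot g_1\,\frac{g_2}k+\frac{g_1}k\,\dot g_2-\frac{g_1}k\,\frac{g_2}k .
\]
So, by Lemma~\ref{lem:psi}, $\rho/k$ is a bounded $C^1$ function of $k$ and
$\|\partial_k(\rho/k)\|\le C(1+|x|)(1+|y|)$. For $\im t<0$, \eqref{rep} becomes
\[
K_t(x,y)=\frac1{4\pi}\int_\R\E^{-\I tk^2}\rho\,dk
=\frac1{8\pi\I t}\int_\R\E^{-\I tk^2}\,\partial_k\Big(\frac\rho k\Big)dk,
\]
and Lemma~\ref{lem:free} gives $|K_t(x,y)|\le C|t|^{-3/2}(1+|x|)(1+|y|)$. Passing to real $t$ as in
Section~\ref{sec:decay}, we obtain \eqref{weighted}.
\end{proof}

\end{document}
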